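\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\gep}{\varepsilon}

\title[Longtime fluctuations in the Kuramoto model]{Partial locking and longtime fluctuations in the finite Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
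\keywords{Mean-field systems, Kuramoto model, finite-size fluctuations, longtime behavior}
\subjclass[2020]{60K35, 34C15, 82C31, 92B25}

\begin{document}

\begin{abstract}
Kopell asked in 1986 whether the coherence of $N$ Kuramoto oscillators with random frequencies stays within $O(N^{-1/2})$ of its mean-field value for most of the time. We prove this rate, up to logarithmic factors, for Lorentzian frequencies and every supercritical coupling, when the phases carry a very small noise $\sigma$. From any initial condition and on any horizon $T\geq N$, the mean square deviation is at most $C\log^p(N/\sigma)/N$. The power of $N$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The particle system}
This paper concerns the long-run fluctuations of the Kuramoto model
\begin{equation}\label{eq:model}
\dd\theta_j=\omega_j\dd t+\frac KN\sum_{l=1}^N\sin(\theta_l-\theta_j)\dd t+\sigma\dd B_j,\qquad j=1,\dots,N.
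\end{equation}
The phases live on $\mathbb R/2\pi\mathbb Z$. The frequencies $\omega_j$ are independent, with the Lorentzian density $g(\omega)=1/(\pi(1+\omega^2))$ used by Kuramoto \cite{Kur}. The $B_j$ are independent standard Brownian motions, and $\sigma$ should be thought of as a round-off error, for instance $\sigma=N^{-1000}$. Synchronization is measured by
\[
z(t)=\frac1N\sum_{j=1}^Ne^{i\theta_j(t)},\qquad r(t)=|z(t)|.
\]

\subsection{The mean-field limit}
For $\sigma=0$, the empirical measure of \eqref{eq:model} converges on bounded time intervals to the solution of a nonlinear transport equation \cite{Lan}. When $K>2$ this equation has a circle of stable \emph{partially locked} states, with coherence
\[
r_*=\sqrt{1-2/K}.
\]
In such a state the oscillators with $|\omega|<\Omega:=Kr_*$ are locked and the others drift forever. If the center of $g$ is shifted, the circle becomes a periodic orbit. The constant in the mean-field estimate grows exponentially with time, so the estimate says nothing beyond times of order $\log N$.

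\subsection{Partial locking and large-time behavior}
In her 1986 Bowen lectures, Kopell proposed to prove that for large $N$, most frequencies and most initial phases, $r(t)$ stays within $O(N^{-1/2})$ of the mean-field value for a large fraction of the time. Strogatz lists this among the basic unsolved problems of the subject \cite{Str}.

The difficulty is that the mean-field state is stable through phase mixing, which a finite population can imitate only for a limited time. On the time scale $N$ individual frequencies are resolved. Nothing is then known about the joint law of the drifting phases, which may align and produce macroscopic bursts.

We prove Kopell's rate up to logarithms, for all $K>2$ and on an unbounded horizon (Theorem~\ref{th:main}). The noise enters the bound only through $\log(1/\sigma)$. It is much too weak to mix the drifting phases on the time scale $N$, where all our estimates take place. We use it only to prevent the system from staying balanced on an unstable state. The case $\sigma=0$, which is the one Kopell asked about, is not covered.

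\subsection{Related works}
Our starting point is the work of Lu\c con and Poquet \cite{LP21}. They show that a mean-field system stays near a stable periodic solution on the time scale $N$, at distance $N^{-1/2+\xi}$, while its phase diffuses. Results of this type for \eqref{eq:model} are in \cite{BGP} for identical frequencies and in \cite{LP17} for small disorder. Longer horizons are reached in \cite{DT,Ban,CC}. In all these works the noise is fixed, and it supplies the dissipation on which the proofs rest.

Without noise, the local stability of partially locked states was proved in \cite{DFG}. This controls the finite system for as long as the mean-field estimate applies; see also \cite{DF}. For finite $N$, the existence of a locked cluster at strong coupling is proved in \cite{HR,BW}. Uniform-in-time mean-field limits are obtained in \cite{KL,CLP} for flows that synchronize completely. Fluctuations of size $N^{-1/2}$ are predicted by formal theories \cite{Dai,OG}. We know of no earlier proof of this exponent on an unbounded horizon for partially locked states with zero or vanishing noise.

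We use the M\"obius structure of the model \cite{WS,MMS} and the reduction of Ott and Antonsen \cite{OA}. Our main inequality, Lemma~\ref{lem:Dir}, plays the role of the dual large sieve \cite{Mon}. It is related to the nonlinear Plancherel identity for Dirac systems \cite{Den}. We also use Rademacher--Menshov chaining and Sturm oscillation theory. The idea that a feedback carrying little information cannot stabilize many unstable modes comes from control theory \cite{NE}, and the use of noise to leave unstable states is in the spirit of \cite{Pem}.

\section{Setting and main results}

\subsection{Reformulating the model}
Set $w_j=e^{i\theta_j}$ and $h=Kz$. Up to the noise, $w_j$ solves the Riccati equation
\begin{equation}\label{eq:Ric}
\dot w=i\zeta w+\tfrac12\big(h-\bar hw^2\big)
\end{equation}
with $\zeta=\omega_j$. We consider \eqref{eq:Ric} for complex $\zeta$ and for any measurable input with $|h|\leq K$. Its flow $M^\zeta_{s,t}$ is the M\"obius map associated with the propagator $\sM^\zeta_{s,t}$ of the linear system
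\begin{equation}\label{eq:lin}
\dot\chi=\frac12\begin{pmatrix}i\zeta&h\\ \bar h&-i\zeta\end{pmatrix}\chi,\qquad w=\chi_1/\chi_2.
\end{equation}
For $\Im\zeta\geq0$ the flow maps the closed unit disc $\Dc$ into itself and is holomorphic in $\zeta$. For real $\zeta$ it is an automorphism of the disc.

\subsection{Main hypotheses and notations}\label{sec:not}
We assume $K>2$ and $0<\sigma\leq N^{-50}$. The initial phases are arbitrary and may depend on the frequencies. The Brownian motions are independent of both. We put
\[
\Lambda=\log(N/\sigma),\qquad \eta=N^{-40},
\]
and $T_0$ is the power of two in $[N,2N)$. Constants $c,C$ depend only on $K$. We write $X\lesssim Y$ for $X\leq CY$, and
\[
X\lessapprox Y\quad\text{for}\quad X\leq C\Lambda^pY\ \text{ with an absolute constant }p.
\]
In the proofs we assume that $N$ is large and $\Lambda\leq N^{1/100}$, since otherwise the theorem is trivial. An event holds \emph{with high probability} if it fails with probability $O(N^{-20})$. We intersect fewer than $N^{10}$ such events. One of them is
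\[
\cN=\big\{\sigma|B_j(t)-B_j(s)|\leq\eta\ \text{ for all $j$ and all $s,t\leq T_0$ with $|t-s|\leq1$}\big\}.
\]
The following elementary facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:flow}
Let $y=\Im\zeta\geq0$, $M=M^\zeta_{s,t}$ and $\sM=\sM^\zeta_{s,t}$.
\begin{enumerate}
\item We have $|M'(0)|=|\sM_{22}|^{-2}\lesssim\|\sM\|^{-2}$, and
\[
|M'(0)|\leq e^{-y(t-s)}(1-|M(0)|^2),\qquad |M'(w)|\leq\frac{|M'(0)|}{(1-|w|)^2}.
\]
\item If $y=\eta$, then $1-|M^\zeta_{s,s+1}|\gtrsim\eta$ and $|M'|\lesssim\eta^{-1}$ on $\Dc$.
\item There is $c_0>0$ such that the following holds for each $\omega_0\in\mathbb R$ and $k\in\{1,2\}$. As $h$ and $\varphi$ vary, with $\|\varphi\|_{L^2}\leq1$, the functions
\[
M^\zeta_{s,s+1}(w)\qquad\text{and}\qquad\int_s^{s+1}\bar\varphi(u)M^\zeta_{s,u}(w)^k\dd u
\]
fall into $e^{C\Lambda^3}$ classes of diameter at most $\sigma^3$, for the supremum norm on $\{|\zeta-\omega_0|\leq2c_0,\ |w|\leq1+c_0\}$.
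\end{enumerate}
\end{lemma}

We treat the frequencies in small groups. Let $L\in[1,N^{1/10}]$ be a parameter, on which implicit constants never depend, and let $d(\omega)=\min(1,||\omega|-\Omega|)$. Cut the set
\begin{equation}\label{eq:range}
\big\{\omega:\ |\omega|\leq\sqrt N/\Lambda,\ d(\omega)\geq L/\sqrt N\big\}
\end{equation}
into intervals $Z$, called \emph{zones}, such that $c_1\delta/4\leq|Z|\leq c_1\delta$, where $\delta=\inf_Zd$ and $c_1\leq c_0$ is a small constant. A zone is \emph{inner} if $Z\subset(-\Omega,\Omega)$ and \emph{outer} otherwise. To a zone with center $\omega_Z$ we attach
\[
\kappa=\sqrt\delta,\qquad n=\frac N{1+\omega_Z^2},\qquad T_Z=\text{the largest power of two}\leq n\delta,
\]
and the concentric interval $Z^+$ of length $3|Z|$. Then $Ng\lesssim n$ on $Z$, and
\begin{equation}\label{eq:sumzones}
\sum_Z\sqrt n\lessapprox\sqrt N,\qquad\sum_Zn\lessapprox N.
\end{equation}
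By Chernoff's bound, with high probability,
\begin{equation}\label{eq:count}
\#\{j:\omega_j\in I\}\lessapprox1+n|I|\qquad\text{for all intervals }I\subset Z.
\end{equation}
The \emph{periods} of $Z$ are the consecutive intervals of length $T_Z$ in $[0,T_0]$. The \emph{label} of a unit time interval is the class of its flow map in Lemma~\ref{lem:flow}(3), with $\omega_0=\omega_Z$.

\subsection{Main result}
The expectation below is over the frequencies, the initial phases and the noise.

\begin{theorem}\label{th:main}
There is an absolute constant $p$, and for each $K>2$ a constant $C$, such that for all $N\geq2$, all $\sigma\in(0,N^{-50}]$, all initial phases and all $T\geq N$,
\[
\E\left[\frac1T\int_0^T\big(r(t)-r_*\big)^2\dd t\right]\leq C\,\frac{\log^p(N/\sigma)}N.
\]
\end{theorem}

\begin{rem}
(1) For fixed frequencies, \eqref{eq:model} is an elliptic diffusion on a torus. Time averages therefore converge almost surely, to limits that do not depend on the initial phases. Applying Markov's inequality twice gives the statement in Kopell's form. For $x>1$, and outside a set of frequencies of probability $1/x$, the inequality
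\[
|r(t)-r_*|\leq x\,(C\Lambda^p/N)^{1/2}
\]
holds for an asymptotic fraction at least $1-1/x$ of the time. The rate is $N^{-1/2+o(1)}$ even for $\sigma=\exp(-N^{o(1)})$.

(2) The bound cannot be replaced by $o(1/N)$, locally uniformly in $K$. Multiplying all frequencies by $\lambda=1+N^{-1/2}$ changes their joint law by a bounded relative entropy, so some frequency vectors are typical for both laws. After a time change, this operation replaces $(K,\sigma)$ by $(K/\lambda,\sigma/\sqrt\lambda)$, which moves $r_*$ by an amount of order $N^{-1/2}$.

(3) Sections~\ref{sec:first} and~\ref{sec:long} use only the bound $g(\omega)\lesssim(1+\omega^2)^{-1}$. The Lorentzian form is needed in Section~\ref{sec:proof}, where the global dynamics of the mean-field equation enters.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:first} shows that the oscillators follow exact solutions of \eqref{eq:Ric}, with few restarts. Section~\ref{sec:long} compares the population with a continuum driven by the same input $h$. Up to logarithms, the mean square error is $L^3/N$ plus $1/L$ times the mean square distance of $h$ from a partially locked input. In Section~\ref{sec:proof} we bound this distance by the error, and close the loop by taking $L$ large.

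\section{A first bound}\label{sec:first}
Fix a zone $Z$ and one of its periods. Shift time so that the period is $[0,T]$ with $T=T_Z$, and let $j$ range over the indices with $\omega_j\in Z$. The function
\[
S_j(t)=-\int_0^t\Re(\bar hw_j)\dd u
\]
is the logarithm of the expansion along the path of oscillator $j$. Let $H=20\log N$ and $t_0=0$. Let $t_{i+1}$ be the first integer $t\in(t_i,T]$ such that $S_j(t)\geq S_j(s)+H$ for some integer $s\in[t_i,t]$. We call $t_1,t_2,\dots$ the \emph{cuts} of $j$, and write $m_j$ for their number.

\begin{proposition}\label{prop:cuts}
With high probability, the following holds.
\begin{enumerate}
\item If $s<t$ are integers and $j$ has no cut in $(s,t)$, then
\[
\sup_{u\in[s,t]}\big|w_j(u)-M^\zeta_{s,u}(w_j(s))\big|\leq N^{-10}\qquad\text{for }\zeta\in\{\omega_j,\omega_j+i\eta\}.
\]
\item $\sum_jm_j\lessapprox T$.
\end{enumerate}
\end{proposition}

\begin{proof}
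We work on $\cN$ and on the event \eqref{eq:count}.

\textbf{Step 1: shadowing.}
Let $f_i=M^{\omega_j}_{i,i+1}$ and $x_i=w_j(i)$. Gronwall's lemma on a unit interval gives
\[
x_{i+1}=f_i(x_i)+O(\eta),\qquad\log|f_i'(x_i)|=S_j(i+1)-S_j(i)+O(\eta).
\]
Let $(y_i)$ be another sequence in $\Dc$ with $y_{i+1}=f_i(y_i)+O(\eta)$. Then $d_i=|x_i-y_i|$ satisfies
\[
d_{i+1}\leq|f_i'(x_i)|\,d_i(1+Cd_i)+C\eta.
\]
Between two cuts, every product of consecutive factors $|f_i'(x_i)|$ is $O(N^{20})$. If $d_s=O(\eta)$, induction gives $d_i\lesssim N^{-19}$ on $[s,t]$. This proves (1). The same argument applies backward in time, with the maps $f_i^{-1}$, on any interval where $S_j$ never drops by $H$ between integer times.

\textbf{Step 2: valleys.}
Call $[t_i,t_{i+1}]$ a \emph{valley} if $S_j$ drops by at least $H/2$ between two of its integer times. A valley contains integers $s<t<t_{i+1}$ with
\begin{equation}\label{eq:valley}
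\min\big(S_j(s),S_j(t_{i+1})\big)\geq S_j(t)+H/2.
\end{equation}
Indeed, if the drop starts before the minimum of $S_j$ over the integer times of the valley, take for $t$ the time of that minimum. Otherwise the drop starts at a level below $S_j(t_{i+1})$.

For real $\zeta$, equation \eqref{eq:lin} is the eigenvalue equation of the Dirac operator
\[
\mathsf D=\begin{pmatrix}-2i\partial_t&ih\\-i\bar h&2i\partial_t\end{pmatrix}.
\]
This operator is self-adjoint on $[0,T]$ under the condition $\chi_1=\chi_2$ at both ends. Its eigenvalues are simple, and they are the solutions of $M^\omega_{0,T}(1)=1$. The lifted argument of $M^\omega_{0,T}(1)$ increases with $\omega$ and lies within $KT$ of $\omega T$. Hence $\mathsf D$ has $O(T)$ eigenvalues within distance one of $Z$.

Given \eqref{eq:valley}, solve \eqref{eq:lin} with $\zeta=\omega_j$ and $\chi(s)=(w_j(s),1)$. Since $\frac{\rm d}{{\rm d}u}\log|\chi|^2=\Re(\bar h\chi_1/\chi_2)$, part (1) gives $|\chi(u)|^2\asymp e^{S_j(s)-S_j(u)}$ on $[s,t_{i+1}]$. Cut $\chi$ off linearly on the first and last unit intervals of $[s,t_{i+1}]$. The resulting function $\tilde\chi$ satisfies $\|(\mathsf D-\omega_j)\tilde\chi\|\lesssim N^{-5}\|\tilde\chi\|$.

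Different valleys of $j$ give disjoint supports. So if $j$ has $v_j$ valleys, then $\mathsf D$ has at least $v_j$ eigenvalues within $CN^{-5}$ of $\omega_j$. By \eqref{eq:count}, $\sum_jv_j\lessapprox T$.

\textbf{Step 3: ascents.}
Let $q=\lceil C_1\Lambda\rceil$, with $C_1$ large. An \emph{ascent} of $j$ is an interval with integer endpoints over which $S_j$ gains at least $q$ and never drops by $H/2$ between integer times. If $[t_i,t_{i+1}]$ is not a valley, then $S_j$ gains at least $H/2$ on it, and its largest value at integer times is the last one. Thus $q$ consecutive such intervals form an ascent, and
\[
m_j\lesssim q(1+v_j+a_j),
\]
where $a_j$ is the largest number of non-overlapping ascents of $j$. It remains to show that $\sum_ja_j<m:=\lceil\Lambda^3T\rceil$ with high probability. We condition on the frequencies and on the past at time $0$.

Fix a sequence of $T$ labels and a representative map for each of them. Fix also a triple $(j,[s,t],\vartheta)$, where $\vartheta$ belongs to a grid of mesh $\eta$ on the circle. Let $(\theta_i^*)_{s\leq i\leq t}$ be the orbit of the representative maps, at frequency $\omega_j$, that ends at $\theta^*_t=\vartheta$. Let $e^{S_i^*}$ be its derivative from time $s$ to time $i$. These objects are deterministic.

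On $[i,i+1)$, let $\theta^*(u)$ solve the noiseless equation with the true input $h$, starting from $\theta^*_i$. The process $x=\theta_j-\theta^*\in(-\pi,\pi]$ is adapted. Say that the triple is \emph{realized} if the true labels are the chosen ones, $S^*_t\geq q-1$, and $|x|\leq N^{-10}$ on $[s,t]$. By the backward form of Step 1, every ascent gives a realized triple for the true labels: take for $\vartheta$ the grid point closest to $\theta_j(t)$.

Kill the process as soon as a label is wrong or $|x|>N^{-10}$. Until then, $x$ has jumps $O(\sigma^3)$ at integer times, and in between $\dd x=\lambda x\dd u+\sigma\dd B_j$ with $\lambda=-\Re(\bar he^{i\theta^*})+O(N^{-10})$. In particular $|\int_s^u\lambda-S_i^*|\leq K+1$ on $[i,i+1]$. Put
\[
y=x\,e^{-\int_s^u\lambda},\qquad v(u)=\sigma^2e^{-2S^*_{\lfloor u\rfloor}},\qquad V(u)=e^{-2S_t^*}+\int_u^tv,\qquad\Gamma=e^{2K+2}.
\]
Between integer times, $y$ is a martingale whose variance rate $\tilde v$ lies in $[v/\Gamma,\Gamma v]$. With $a=1/(2\Gamma^2)$, the function $G=V^{-a}\exp(-y^2/(2\Gamma V))$ satisfies
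\[
\frac{\partial_uG+\frac12\tilde v\,\partial_y^2G}G=\frac1V\Big(av-\frac{\tilde v}{2\Gamma}\Big)+\frac{y^2}{2\Gamma V^2}\Big(\frac{\tilde v}\Gamma-v\Big)\leq0.
\]
At an integer time $i$ we have $|y|\lesssim e^{-S_i^*}$ and $V\geq\sigma^2e^{-2S_i^*}$, so the jump of $\log G$ is $O(\sigma)$. Hence $G(u)/G(s)$, set to zero after killing, is a supermartingale up to a deterministic factor at most $2$. If the triple is realized, its final value is at least $\frac12(\sigma e^{q-1})^{2a}\geq N^{60}$.

Now take $m$ triples such that those with the same $j$ do not overlap. The $B_j$ are independent, so the product of the $m$ supermartingales is a supermartingale. All the triples are therefore realized with probability at most $(2N^{-60})^m$. There are at most $e^{C\Lambda^3T}N^{45m}$ choices of labels and triples, and a union bound completes the proof.
\end{proof}

\section{Long time dynamics close to the partially locked state}\label{sec:long}
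The continuum driven by $h$ is described by $\alpha(\omega,t)=M^{\omega+i\eta}_{0,t}(0)$. For $\tau\geq0$ and an integer $k\geq0$, define the error
\begin{equation}\label{eq:error}
e_k(\tau,t)=\frac1N\sum_{j=1}^Ne^{i\tau\omega_j}w_j(t)^k-\int e^{i\tau\omega}\alpha(\omega,t)^kg(\omega)\dd\omega.
\end{equation}
For a real Lipschitz function $\psi$, we measure the distance of $h$ from a partially locked input by
\begin{equation}\label{eq:b}
b=|\dot\psi|+|h-\Omega e^{i\psi}|.
\end{equation}
This section is devoted to the following estimate.

\begin{proposition}\label{prop:error}
Fix $L$, $\tau$ and $k\in\{1,2\}$. With probability at least $1-N^{-5}$, simultaneously for all $\psi$,
\[
\int_0^{T_0}|e_k(\tau,t)|^2\dd t\lessapprox L^3+\frac1L\int_0^{T_0}b^2\dd t.
\]
\end{proposition}

Until the last paragraph of the section, we fix a zone and a period $[0,T]$ as before, and set $\cE=\int_0^Tb^2$. The letter $J$ denotes a dyadic subinterval of $[0,T]$ of length at least one, and $s_J$ its left endpoint. By the \emph{rotating frame} we mean the variable $e^{-i\psi}w$. In this frame the generator in \eqref{eq:lin} is that of the constant input $\Omega$, plus $O(b)$.

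\subsection{An inequality in the Dirichlet space}
For power series $F=\sum F_mw^m$ and $G=\sum G_mw^m$, let $\langle F,G\rangle_\cD=\sum mF_m\bar G_m$ and $\|F\|_2^2=\sum|F_m|^2$. The seminorm $\|\cdot\|_\cD$ is invariant under composition with automorphisms of the disc, and
\begin{equation}\label{eq:point}
|F(w)-F(0)|^2\leq\|F\|_\cD^2\log\frac1{1-|w|^2}.
\end{equation}

\begin{lemma}\label{lem:Dir}
Let $(f_u)_{u\in[s,t]}$ be a measurable family of functions that are holomorphic and uniformly bounded on a neighborhood of $\Dc$. Put
\[
F^\zeta_v=\int_v^tf_u\circ M^\zeta_{v,u}\dd u,\qquad X(\zeta)=2\Re\int_s^t\langle F^\zeta_v,f_v\rangle_\cD\dd v.
\]
Then, for $x\in\mathbb R$, $y>0$ and $y'\geq0$,
\[
\int_{|\omega-x|\leq3y}\|F_s^{\omega+iy'}\|_\cD^2\dd\omega\lesssim y\,X(x+iy+iy')\leq2\int_s^t\|f_u\|_2^2\dd u.
\]
\end{lemma}

\begin{proof}
We have $F_t=0$ and $-\partial_vF_v=f_v+\big(i\zeta w+\frac12(h-\bar hw^2)\big)F_v'$. For real $\zeta$, the vector field generates automorphisms and so preserves $\|\cdot\|_\cD$. The imaginary part of $\zeta$ adds the term $-(\Im\zeta)wF'_v$. Hence
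\[
\|F^\zeta_s\|_\cD^2+2\Im\zeta\int_s^t\|(F^\zeta_v)'\|_2^2\dd v=X(\zeta).
\]
Since $|\langle F,f\rangle_\cD|\leq\|F'\|_2\|f\|_2$, this yields $X(\zeta)\Im\zeta\leq2\int\|f_u\|_2^2\dd u$, which gives the second inequality. Since also $|\langle F,f\rangle_\cD|\leq\|F\|_2\|f'\|_2$, the function $X$ is bounded and harmonic in the upper half-plane. The first inequality follows from Poisson's formula and $\|F_s^\zeta\|_\cD^2\leq X(\zeta)$.
\end{proof}

Let $\varphi$ be a bounded test function on $[0,T]$. Write $\|\varphi\|_J$ for its norm in $L^2(J)$, and $\|\varphi\|=\|\varphi\|_{[0,T]}$. Define
\[
\Phi_J^\zeta(w)=\int_J\bar\varphi(u)M^\zeta_{s_J,u}(w)^k\dd u,\qquad o_J(\omega)=\operatorname{diam}\Phi_J^{\omega+i\eta}(\Dc).
\]
Any two solutions $w,\tilde w$ of \eqref{eq:Ric} in $\Dc$, with $\zeta=\omega+i\eta$, satisfy
\begin{equation}\label{eq:osc}
\Big|\int_J\bar\varphi\,(w^k-\tilde w^k)\Big|\leq o_J(\omega)\leq2|J|^{1/2}\|\varphi\|_J.
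\end{equation}
Also, $o_J$ is subadditive under partitions of $J$.

Near $\pm\Omega$ we need an extra gain, for which some times must be discarded. If $Z$ is outer and $\delta<1$, cut $[0,T]$ into consecutive blocks of length $1/\delta$, the last one possibly shorter. Call a block \emph{bad} if the integral of $b$ over it exceeds $L$. By Cauchy--Schwarz, the bad blocks have total length at most $\cE/(L\delta)^2$. The other zones have no bad blocks. From now on $\varphi$ vanishes on the bad blocks.

\begin{lemma}\label{lem:L2}
Let $\beta^2=C\Lambda n$ for inner zones and $\beta^2=C\Lambda nL\kappa$ for outer zones, with $C$ large. Then
\begin{equation}\label{eq:L2}
n\int_{Z^+}o_J(\omega)^2\dd\omega\leq\beta^2\|\varphi\|_J^2.
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:point} for $|w|\leq1-\eta^2$, and Lemma~\ref{lem:flow}(2) on the remaining annulus. This gives
\[
o_J(\omega)^2\lesssim\Lambda\|\Phi_J^{\omega+i\eta}\|_\cD^2+N^{-70}\|\varphi\|_J^2.
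\]
Lemma~\ref{lem:Dir} with $f_u=\bar\varphi(u)w^k$ now proves \eqref{eq:L2}, unless $Z$ is outer and $\delta<1$.

In that case we may assume by conjugation that $Z$ lies to the right of $\Omega$. Let $\zeta=\Omega+i(\delta+\eta)$. By Lemma~\ref{lem:Dir} with $y=\delta$, it suffices to show that $X(\zeta)\lesssim(L/\kappa)\|\varphi\|_J^2$. Lemma~\ref{lem:flow}(1) and Cauchy's estimate on $|w|=1/2$ give
\begin{equation}\label{eq:Schur}
X(\zeta)\lesssim\iint_{v<u}|\varphi(v)\varphi(u)|\,|(M^\zeta_{v,u})'(0)|\dd v\dd u,
\end{equation}
where $u,v\in J$. Fix $v$ and put $x(u)=1+ie^{-i\psi(u)}M^\zeta_{v,u}(0)$. Then
\[
|(M^\zeta_{v,u})'(0)|\leq2e^{-\delta(u-v)}\Re x(u),\qquad\dot x=\tfrac i2\Omega x^2+O(\delta+b).
\]
As $\Re x\geq0$, we deduce that
\[
\frac{\rm d}{{\rm d}u}\arg(x+\kappa)=\frac\Omega2\Re x+O(\kappa+b/\kappa).
\]
The argument stays in $(-\pi/2,\pi/2)$. So the integral of $\Re x$ over a block that is not bad is $O(L/\kappa)$. Summing over blocks, the integral in $u$ of the kernel in \eqref{eq:Schur}, outside the bad blocks, is $O(L/\kappa)$.

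The same bound holds for the integral in $v$ at fixed $u$. Indeed, the transpose of $\sM^\zeta_{v,u}$ is the propagator from $-u$ to $-v$ for the input $\bar h(-t)$. It has the same entry $\sM_{22}$, and the phase $-\psi(-t)$ gives the distance $b(-t)$. Schur's test concludes the proof.
\end{proof}

\subsection{Control of the sampling}
The input $h$ depends on the frequencies, so we need bounds that are uniform in $h$. Let $D_J=\Lambda^4|J|$. Call the pair $(j,J)$ \emph{heavy} if $o_J(\omega_j)>\beta\|\varphi\|_J/\sqrt{D_J}$, and \emph{light} otherwise. For a function $F$ on $Z$, put
\[
\Delta(F)=\sum_{j}e^{i\tau\omega_j}F(\omega_j)-N\int_Ze^{i\tau\omega}F(\omega)g(\omega)\dd\omega.
\]
Let $\alpha_J(\omega,\cdot)$ be the solution of \eqref{eq:Ric}, with $\zeta=\omega+i\eta$, that vanishes at time $\max(s_J-|J|,0)$. If $J$ has a dyadic parent $\hat J\subset[0,T]$, set
\[
G_J(\omega)=\int_J\bar\varphi\,(\alpha_{\hat J}^k-\alpha_J^k).
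\]
By \eqref{eq:osc}, $|G_J|\leq o_J$. The \emph{$J$-cells} are the intervals obtained by cutting $Z$ into $|J|$ equal parts. Their length is $\gtrsim1/n$.

\begin{lemma}\label{lem:sample}
With high probability, the following holds for all $J$ and all $(h,\varphi)$ that satisfy \eqref{eq:L2}.
\begin{enumerate}
\item At most $CD_J$ of the pairs $(j,J)$ are heavy. The light ones satisfy $\sum o_J(\omega_j)^2\lesssim\beta^2\|\varphi\|_J^2$.
\item For every union $E$ of $\hat J$-cells,
\[
|\Delta(\mathbf 1_EG_J)|\lesssim\beta\sqrt{D_J}\,\|\varphi\|_J+\sum_{j:\ \omega_j\in E,\ (j,J)\text{ heavy}}o_J(\omega_j).
\]
\item If $|J|=1$, then $|\Delta(\int_J\bar\varphi\,\alpha_J^k)|\lessapprox\beta\|\varphi\|_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $J$, normalize $\|\varphi\|_J=1$, and let $\lambda=\beta/\sqrt{D_J}$. The functions in the statement involve at most $4|J|$ unit time intervals. Suppose that two pairs $(h,\varphi)$ have the same classes in Lemma~\ref{lem:flow}(3) on each of these intervals. Replacing one unit map at a time and using Lemma~\ref{lem:flow}(2), we see that the corresponding functions differ by at most $N^{-60}$ on $Z$. Counting also the choices of $E$, it is enough to treat $e^{C\Lambda^3|J|}\leq e^{D_J}$ fixed choices of $(h,\varphi,E)$, each satisfying \eqref{eq:L2}.

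For a fixed choice we apply Bernstein's inequality three times, with failure probability $O(e^{-2D_J})$.

The variables $\min(o_J(\omega_j)^2,\lambda^2)$ have total mean $O(\beta^2)$, and $\lambda^2D_J=\beta^2$. So their sum is $O(\beta^2)$, which gives (1).

Let $\tilde G$ be the projection of $G_J$ onto the disc of radius $\lambda$. The summands of $\Delta(\mathbf 1_E\tilde G)$ are bounded by $\lambda$ and have total variance $O(\beta^2)$. So $|\Delta(\mathbf 1_E\tilde G)|\lesssim\beta\sqrt{D_J}$. Moreover $|G_J-\tilde G|\leq o_J\mathbf 1_{o_J>\lambda}$, and the integral of this function against $Ng$ is $O(\beta^2/\lambda)$. This gives (2).

In (3) the summands are bounded by $1$ and have total variance $\lesssim n\delta\leq\beta^2$.
\end{proof}

\subsection{Drifting and locked frequencies}
Heavy pairs require a deterministic bound. Suppose first that $Z$ is outer. For $\omega\in Z$, equation \eqref{eq:Ric} with $h=\Omega$ has the fixed point
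\[
\gamma_\omega=\frac i\Omega\Big(\omega-\operatorname{sgn}(\omega)\sqrt{\omega^2-\Omega^2}\Big),\qquad1-|\gamma_\omega|\asymp\kappa,\qquad|\partial_\omega\gamma_\omega|\lesssim\kappa^{-1}.
\]
We use the variable $\xi=(e^{-i\psi}w-\gamma_\omega)/(1-\bar\gamma_\omega e^{-i\psi}w)$. The matrix of this change of variables has condition number $O(1/\kappa)$. For $\zeta=\omega$, equation \eqref{eq:Ric} becomes
\begin{equation}\label{eq:xi}
\dot\xi=i\vartheta(t)\xi+\tfrac12\big(l(t)-\bar l(t)\xi^2\big).
\end{equation}
Here $\vartheta$ is real, and $l$ is a linear combination of $\dot\psi$, $he^{-i\psi}-\Omega$ and $\bar he^{i\psi}-\Omega$. The three coefficients depend only on $\omega$ and are $O(1/\kappa)$.

Let $Q^\omega_{s,t}\in SU(1,1)$ be the propagator of \eqref{eq:xi}. Call $J$ \emph{calm} at $\omega$ if $\|Q^\omega_{s_J,t}\|\leq4$ for all $t\in J$. Let $U_J$ be the union of the $J$-cells that contain a point at which $J$ is not calm.

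\begin{lemma}\label{lem:calm}
For an outer zone, on the event \eqref{eq:count},
\[
|U_J|\lessapprox\frac1\kappa\int_Jb^2,\qquad\sum_{j:\ \omega_j\notin U_J}o_J(\omega_j)^2\lessapprox\beta^2\|\varphi\|_J^2.
\]
\end{lemma}

\begin{proof}
Let $\rho=|Z|/|J|$ and $s=s_J$. Keep the variable $\xi$ attached to $\omega$, and replace the frequency by a complex $\zeta$ with $|\zeta-\omega|\leq4\rho$. This changes the generator by $O(c_1\kappa)$ in $L^1(J)$. So, as long as $\|Q^\omega_{s,\cdot}\|$ has not exceeded $4$, the new propagator is
\begin{equation}\label{eq:pert}
Q^\omega_{s,t}\big(\mathrm{Id}+O(c_1\kappa)\big).
\end{equation}

\emph{The first bound.} The points $\gamma_\omega$, $\omega\in Z$, are within hyperbolic distance $O(c_1)$ of each other. With \eqref{eq:pert}, this shows that $\max_{t\in J}\|Q^\omega_{s,t}\|\geq3$ for all $\omega\in U_J$. We may assume that $\int b\leq c\kappa$ on each unit interval of $J$, since otherwise $\kappa^{-1}\int_Jb^2\gtrsim\kappa\geq|Z|$. Then, for $\omega\in U_J$, we have $\|Q^\omega_{s,t}\|\geq2$ at some integer time $t\in J$.

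Regard $\xi(u)$ as a function of $\xi(s)$. Up to additive constants, the logarithm of the derivative of $\xi(t)$ equals both $-\int_s^t\bar l\xi$ and $-2\log(1+\xi(s)Q_{21}/Q_{22})$. Thus
\[
\Big\|\int_s^t\bar l\xi\Big\|_\cD^2=8\log|Q_{22}|\gtrsim1.
\]
The interval $[s,t]$ is a union of $O(\Lambda)$ dyadic intervals. By the invariance of $\|\cdot\|_\cD$,
\begin{equation}\label{eq:RM}
\mathbf 1_{U_J}(\omega)\lessapprox\sum_{J'\subset J}\Big\|\int_{J'}\bar l\xi\Big\|_\cD^2,
\end{equation}
where each integral is now a function of $w(s_{J'})$.

To apply Lemma~\ref{lem:Dir}, we must remove the dependence of the integrand on $\omega$. With $\gamma=\gamma_{\omega_Z}$ and $\tilde w=e^{-i\psi}w$,
\[
\xi=-\gamma_\omega+(1-|\gamma_\omega|^2)\sum_{m\geq0}(\bar\gamma_\omega-\bar\gamma)^m\Big(\frac{\tilde w}{1-\bar\gamma\tilde w}\Big)^{m+1},
\]
and $|\gamma_\omega-\gamma|\leq(1-|\gamma|)/2$. Up to a term independent of $w$, the integrand $\bar l\xi$ is therefore a sum, with coefficients $O(2^{-m})$ that depend only on $\omega$, of the functions
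\[
f_u(w)=b_i(u)(1-|\gamma|)^m\Big(\frac{\tilde w}{1-\bar\gamma\tilde w}\Big)^{m+1},\qquad i=1,2,3,\quad m\geq0,
\]
where $|b_i|\leq b$. These functions do not depend on $\omega$, and $\|f_u\|_2^2\lesssim b(u)^2/\kappa$. By Lemma~\ref{lem:Dir} and Minkowski's inequality, the integral over $Z$ of each term in \eqref{eq:RM} is $O(\kappa^{-1}\int_{J'}b^2)$. Summing over $J'$ gives the first bound.

\emph{The second bound.} Let $\omega\in Z\setminus U_J$, $|\zeta-\omega|\leq4\rho$ and $w(s)\in\Dc$. By \eqref{eq:pert}, $|\xi|\leq1+O(c_1\kappa)$ on $J$, and hence $|w|\leq2$ on $J$. So, for $w,w'\in\Dc$, the function $\zeta\mapsto\Phi_J^\zeta(w)-\Phi_J^\zeta(w')$ is holomorphic and $O(|J|^{1/2}\|\varphi\|_J)$ on the disc of radius $3\rho$ around $\omega+i\eta$.

On the concentric disc of radius $\rho$, it is within $N^{-10}\|\varphi\|_J$ of a polynomial $P$ of degree $O(\Lambda)$. Expanding in Legendre polynomials gives $|P(\omega+i\eta)|^2\lesssim\Lambda^2\rho^{-1}\int_{-\rho}^\rho|P(\omega+x+i\eta)|^2\dd x$. Therefore
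\[
o_J(\omega)^2\lessapprox\frac1\rho\int_{\omega-\rho}^{\omega+\rho}o_J(x)^2\dd x+N^{-20}\|\varphi\|_J^2.
\]
Sum over $j$, using \eqref{eq:count}, $\rho\gtrsim1/n$ and \eqref{eq:L2}.
\end{proof}

For inner zones we use contraction. Let $\ell$ be the largest power of two not exceeding $\min(\sqrt N,T)$, so that $\ell\asymp\sqrt N$. Call a dyadic interval $J$ of length $\ell$ \emph{contracting} if $s_J\geq\ell$ and
\[
\operatorname{diam}M^{\omega+i\eta}_{s_J-\ell,t}(\Dc)\leq N^{-10}\qquad\text{for all }t\in J,\ \omega\in Z.
\]

\begin{lemma}\label{lem:inner}
For an inner zone, the number of dyadic intervals of length $\ell$ that are not contracting is $\lessapprox1+\cE/(\ell\delta^2)$.
\end{lemma}

\begin{proof}
We show that $J$ is contracting whenever $s_J\geq\ell$ and $\int_{s_J-\ell}^{s_J}b^2\leq c\ell\delta^2/\Lambda^4$. Note that $\Lambda^2/\kappa\ll\ell$. By the pigeonhole principle and Cauchy--Schwarz, $[s_J-\ell+1,s_J]$ then contains an interval $I$ of length $\Lambda^2/\kappa$ with $\int_Ib\lesssim\sqrt c\,\kappa$.

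For $h=\Omega$ and $\zeta=\omega$, the generator in \eqref{eq:lin} has eigenvalues $\pm\lambda$ with $\lambda\asymp\kappa$, and an eigenbasis of condition number $O(1/\kappa)$. In this basis and in the rotating frame, the true generator at $\omega+i\eta$ differs from it by $O(\sqrt c)$ in $L^1(I)$. By Duhamel's formula, the propagator over $I$ has trace at least $\frac12e^{\lambda|I|}$ in modulus. So its norm is at least $e^{c'\Lambda^2}$.

Apply Lemma~\ref{lem:flow}(2) before $I$, Lemma~\ref{lem:flow}(1) on $I$, and Lemma~\ref{lem:flow}(2) after $I$. The diameter is $O(\eta^{-3}e^{-c'\Lambda^2})\leq N^{-10}$.
\end{proof}

\subsection{Proximity to the continuum}
We now choose, for each frequency, how much of the past to keep.

\begin{proof}[Proof of Proposition~\ref{prop:error}]
We work on the events of Proposition~\ref{prop:cuts}, Lemma~\ref{lem:sample} and \eqref{eq:count}.

\textbf{Step 1: admissible intervals.}
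For an inner zone, call $J$ \emph{admissible} at $\omega$ if $|J|\leq\ell$. For an outer zone, call it admissible at $\omega$ if
\[
\nu_J(\omega):=\#\{J'\subset J:\ \omega\in U_{J'}\}\leq L^2.
\]
Unit intervals are admissible, and so are the dyadic subintervals of an admissible interval. The set of $\omega$ at which $J$ is admissible is a union of $J$-cells. Call $(j,J)$ admissible if $J$ is admissible at $\omega_j$. We claim that
\begin{equation}\label{eq:adm}
\sum_{(j,J)\text{ admissible}}o_J(\omega_j)^2\lessapprox L^2\beta^2\|\varphi\|^2.
\end{equation}

For an inner zone this follows from Lemma~\ref{lem:sample}(1) and \eqref{eq:osc}, since $D_J|J|\lessapprox N\lesssim\beta^2$ when $|J|\leq\ell$. For an outer zone, repeated bisection splits an admissible $J$ into at most $L^2+1$ dyadic intervals $J'$, each with $\omega_j\notin U_{J'}$ or $|J'|=1$. Apply subadditivity and Cauchy--Schwarz, and note that each pair $(j,J')$ arises $O(\Lambda)$ times. Pairs of the first kind are bounded by Lemma~\ref{lem:calm}. Those of the second kind are bounded by \eqref{eq:osc} and \eqref{eq:count}, since $n\delta\leq\beta^2$. This proves \eqref{eq:adm}.

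By Lemma~\ref{lem:sample}(1), the total number of heavy pairs is $\lessapprox T$. Apply Cauchy--Schwarz separately to the light and the heavy pairs. For every family $\cF$ of admissible pairs, we obtain
\begin{equation}\label{eq:key}
\sum_{(j,J)\in\cF}o_J(\omega_j)\lessapprox\beta\|\varphi\|\big(\sqrt{\#\cF}+L\sqrt T\big).
\end{equation}
The point of \eqref{eq:key} is that the factor $L$ lost in \eqref{eq:adm} does not multiply $\sqrt{\#\cF}$.

\textbf{Step 2: decomposition.}
The \emph{windows} of $\omega$ are the maximal intervals that are admissible at $\omega$. They partition $[0,T]$. Define $\tilde\alpha(\omega,t)=\alpha_W(\omega,t)$, where $W$ is the window of $\omega$ containing $t$. Let $e_Z$ be the contribution of $Z$ to \eqref{eq:error}. Then $N\int_0^T\bar\varphi\,e_Z=\mathrm I+\mathrm{II}+\mathrm{III}$, where
\begin{gather*}
\mathrm I=\Delta\Big(\int_0^T\bar\varphi\,\tilde\alpha^k\Big),\qquad\mathrm{II}=\sum_je^{i\tau\omega_j}\int_0^T\bar\varphi\,\big(w_j^k-\tilde\alpha(\omega_j,\cdot)^k\big),\\
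\mathrm{III}=N\int_Ze^{i\tau\omega}\Big(\int_0^T\bar\varphi\,(\tilde\alpha^k-\alpha^k)\Big)g(\omega)\dd\omega.
\end{gather*}
Let $E_J$ be the set of $\omega$ at which $\hat J$ is admissible. Telescoping gives
\[
\int_0^T\bar\varphi\,\tilde\alpha^k=\sum_{|J|=1}\int_J\bar\varphi\,\alpha_J^k+\sum_{|J|<T}\mathbf 1_{E_J}G_J.
\]
Apply Lemma~\ref{lem:sample}(2) and (3), with $\sum_J|J|^{1/2}\|\varphi\|_J\lessapprox\sqrt T\|\varphi\|$. The heavy pairs that appear are admissible, so \eqref{eq:key} bounds their contribution. We get
\begin{equation}\label{eq:I}
|\mathrm I|\lessapprox\beta L\sqrt T\,\|\varphi\|.
\end{equation}

\textbf{Step 3: counting windows.}
For an outer zone, let $\cW(\omega)$ be the number of windows of $\omega$. In each dyadic generation, at most $\nu_{[0,T]}(\omega)/L^2$ intervals are not admissible. Every window other than $[0,T]$ is a child of such an interval. Hence $\cW\lessapprox1+L^{-2}\sum_J\mathbf 1_{U_J}$. Lemma~\ref{lem:calm} and \eqref{eq:count} give
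\begin{equation}\label{eq:Y}
\sum_j\cW(\omega_j)+n\int_Z\cW\dd\omega\lessapprox Y,
\end{equation}
with $Y=T+n\cE/(\kappa L^2)$.

For an inner zone, let $\cW$ count only the windows that are not contracting. Since $\ell\delta\gtrsim L$, Lemma~\ref{lem:inner} gives \eqref{eq:Y} with $Y=T+n\cE/L$.

In $\mathrm{III}$, contracting windows are negligible and every other window $W$ contributes at most $o_W(\omega)$. By Cauchy--Schwarz, \eqref{eq:L2} and \eqref{eq:Y},
\[
|\mathrm{III}|\lessapprox\beta\sqrt Y\|\varphi\|.
\]

In $\mathrm{II}$, a contracting window $W$ is negligible for $j$ unless $j$ has a cut in $[s_W-\ell,s_W+\ell]$. This follows from Proposition~\ref{prop:cuts}(1). Split each remaining window at the cuts of $j$, and then split each piece into $O(\Lambda)$ dyadic intervals. By Proposition~\ref{prop:cuts}(2) and \eqref{eq:Y}, this produces $\lessapprox Y$ admissible pairs $(j,J)$. By Proposition~\ref{prop:cuts}(1) and \eqref{eq:osc}, each pair contributes at most $o_J(\omega_j)$, up to a negligible error. All the neglected terms add up to $O(N^{-8}\|\varphi\|)$. So \eqref{eq:key} gives
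\[
|\mathrm{II}|\lessapprox\beta(\sqrt Y+L\sqrt T)\|\varphi\|.
\]

\textbf{Step 4: summation.}
Take $\varphi=e_Z$ outside the bad blocks. On the bad blocks use $N|e_Z|\lessapprox n\delta$. For both kinds of zones, \eqref{eq:I} and Step 3 give
\[
N^2\int_0^T|e_Z|^2\lessapprox\beta^2(L^2T+Y)+\frac{n^2\cE}{L^2}\lessapprox nL^3T+\frac{n^2}L\,\cE.
\]
Sum over the periods of $Z$. Then sum over the zones, using the triangle inequality in $L^2([0,T_0])$ and \eqref{eq:sumzones}. This gives the stated bound for the frequencies in \eqref{eq:range}. The complement of \eqref{eq:range} has $g$-measure $\lessapprox L/\sqrt N$, and with high probability so does its empirical measure. It contributes $\lessapprox L^2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
The density $g$ is the Poisson kernel at $i$, and $e^{i\tau\omega}\alpha(\omega,t)^k$ extends to a bounded holomorphic function on the upper half-plane. With $A(t)=M^{i+i\eta}_{0,t}(0)$, definition \eqref{eq:error} therefore reads
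\begin{equation}\label{eq:moments}
\frac1N\sum_{j=1}^Ne^{i\tau\omega_j}w_j(t)^k=e^{-\tau}A(t)^k+e_k(\tau,t).
\end{equation}
In particular $z=A+e$, where $e=e_1(0,\cdot)$. Equation \eqref{eq:Ric} becomes the Ott--Antonsen equation with a remainder:
\begin{equation}\label{eq:OA}
\dot A=\frac K2\big(r_*^2-|A|^2\big)A+O(|e|+\eta).
\end{equation}
We must rule out long stays near the unstable point $A=0$. Let $\gep=\Lambda^{-10}$ and $\Theta=C_2\Lambda$, with $C_2$ large. Put
\begin{gather*}
R(t)=|e(t)|^2+\int_0^\Theta\big(|e_0(\tau,t)|^2+|e_2(\tau,t)|^2\big)\dd\tau,\\
\cQ_t=\cN\cap\Big\{\sup_{[t,t+\Theta]}|A|\leq\gep,\ \int_t^{t+\Theta}R\leq\gep^4\Big\}.
\end{gather*}

\begin{lemma}\label{lem:escape}
For $0\leq t\leq T_0-\Theta$, we have $\bP(\cQ_t)\lesssim N^{-2}$.
\end{lemma}

\begin{proof}
Shift time so that $t=0$. Except with probability $2^{-N}$, there is an index $m$ with $|\omega_m|\leq1$; take the first one. Write $B_m(u)-B_m(0)=\xi\min(u,1)+B^\circ(u)$ for $u\geq0$, where $\xi$ is standard Gaussian and independent of $B^\circ$. Condition on everything except $\xi$. It suffices to show that two values $\xi,\tilde\xi$ that both realize the event differ by $O(N^{-2})$.

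Mark the second solution with a tilde, and let $d_j=w_j-\tilde w_j$ and $d=z-\tilde z$. In Stratonovich form, $d_j$ solves the exact linear equation
\begin{multline*}
\dd d_j=\Big(i\omega_j-\tfrac12\bar h(w_j+\tilde w_j)\Big)d_j\dd u+i\sigma d_j\circ\mathrm dB_j\\
+\frac K2\big(d-\bar d\,\tilde w_j^2\big)\dd u+i\sigma(\xi-\tilde\xi)\tilde w_j\mathbf 1_{\{j=m,\,u\leq1\}}\dd u.
\end{multline*}
For both solutions, $\int_0^\Theta|h|\lesssim\Theta\gep$. So the propagator of the first line, from $v$ to $u$, is $e^{i\omega_j(u-v)}(1+O(\Theta\gep))$. Apply Duhamel's formula, average over $j$, and use \eqref{eq:moments} with $k=0,2$. With $Y(u)=\int_0^ue^{-(u-v)}d(v)\dd v$, we obtain
\[
d=\frac K2Y+F+P,\qquad F(u)=x\,e^{i\omega_mu}\min(u,1)\big(1+O(\Theta\gep)\big).
\]
Here $|x|=\sigma|\xi-\tilde\xi|/N$, and $|P(u)|\leq\int_0^u\mathsf k(u,v)|d(v)|\dd v$ for a kernel of norm $O(\Theta^2\gep)$ in $L^2([0,\Theta]^2)$.

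Let $\mu=K/2-1>0$, so that $\dot Y=\mu Y+F+P$. Write $\|f\|_\mu$ for the norm of $e^{-\mu u}f$ in $L^2([0,\Theta])$. Then
\[
\|d\|_\mu\lesssim\Theta^{1/2}|x|+\Theta\|P\|_\mu,\qquad\|P\|_\mu\lesssim\Theta^2\gep\|d\|_\mu.
\]
Since $\Theta^3\gep$ is small, $\|P\|_\mu\lesssim\Theta^{5/2}\gep|x|$. With $\lambda=\mu-i\omega_m$, it follows that
\[
e^{-\mu\Theta}Y(\Theta)=\int_0^\Theta e^{-\mu u}(F+P)\dd u=x\Big(\frac{1-e^{-\lambda}}{\lambda^2}+o(1)\Big).
\]
The last factor is bounded away from zero, while $|Y|\leq2$. Therefore $|\xi-\tilde\xi|\lesssim(N/\sigma)e^{-\mu\Theta}\leq N^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\cN$ holds, that $\cQ_t$ fails, and that $\int_t^{t+2\Theta}R\leq\gep^4$. Then $|A|>\gep$ at some time in $[t,t+\Theta]$, and the remainder in \eqref{eq:OA} has norm $o(\gep)$ in $L^1([t,t+2\Theta])$. From that time on, $|A|$ stays above $\gep/2$ and reaches $r_*/2$ within time $O(\log\Lambda)$. After that it stays above $r_*/4$, where the drift contracts $|A|-r_*$ at a fixed rate. For $C_2$ large this gives
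\[
\big(|A(t+2\Theta)|-r_*\big)^2\lessapprox N^{-2}+\int_t^{t+2\Theta}R.
\]
The same bound is trivial when the integral exceeds $\gep^4$. Integrate in $t$, use Lemma~\ref{lem:escape}, and bound the first $2\Theta$ units of time trivially. We obtain
\begin{equation}\label{eq:A}
\E\int_0^{T_0}\big(|A|-r_*\big)^2\lessapprox1+\mathcal R,\qquad\text{where }\mathcal R=\E\int_0^{T_0}R<\infty.
\end{equation}

Next we choose $\psi$. At integer times let it be an argument of $A$, and interpolate linearly along the shorter arc. Put $m=||A|-r_*|+|e|+\eta$. By \eqref{eq:OA}, $|\dot A|\lesssim m$. So on a unit interval $I$, for either endpoint $s$ of $I$, we have $|A-r_*e^{i\psi(s)}|\lesssim\int_Im$. Hence $b\lesssim|e|+\int_Im$ on $I$, and \eqref{eq:A} gives
\[
\E\int_0^{T_0}b^2\lessapprox1+\mathcal R.
\]

We have $|e_k|\leq2$, and $\E|e_0|^2\leq1/N$ by the independence of the frequencies. Take expectations in Proposition~\ref{prop:error} and integrate in $\tau$. For an absolute constant $p_0$,
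\[
\mathcal R\leq C\Lambda^{p_0}\Big(L^3+\frac{1+\mathcal R}L\Big).
\]
Choose $L=2C\Lambda^{p_0}$. If this exceeds $N^{1/10}$, the theorem is trivial for $p\geq10p_0$. Otherwise we get $\mathcal R\lessapprox1$. Since $|r-r_*|\leq||A|-r_*|+|e|$, it follows from \eqref{eq:A} that
\[
\E\int_0^{T_0}(r-r_*)^2\dd t\lessapprox1.
\]
This holds for arbitrary initial phases. By the Markov property it holds on every interval $[iT_0,(i+1)T_0]$. For $T\geq N$, at most $2T/N$ of these intervals cover $[0,T]$, and the theorem follows.
\end{proof}

\appendix
\section{M\"obius flows}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Since $\det\sM=1$, we have $M'(w)=(\sM_{21}w+\sM_{22})^{-2}$. The map $M$ has no pole in $\Dc$, so $|\sM_{21}|\leq|\sM_{22}|$. The bounds $|M(0)|\leq1$ and $|M(1)|\leq1$ then give $\|\sM\|\lesssim|\sM_{22}|$. This proves the first and last assertions of (1).

Along a solution of \eqref{eq:Ric},
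\begin{equation}\label{eq:app}
\begin{gathered}
\frac{\rm d}{{\rm d}t}(1-|w|^2)=2y|w|^2-\Re(\bar hw)(1-|w|^2),\\
\frac{\rm d}{{\rm d}t}\log|M'|=-y-\Re(\bar hw).
\end{gathered}
\end{equation}
Hence $e^{yt}|M'|/(1-|M|^2)$ is non-increasing inside the disc, which completes (1).

For $y=\eta$, the first equation in \eqref{eq:app} shows that $1-|w|^2\gtrsim\eta$ after one unit of time. During that time $|M'|\leq e^K$, and afterwards the monotonicity just proved applies. This gives (2).

The same equation shows that, for small $c_0$, a solution with $|w(s)|<1+2c_0$ and $|\zeta-\omega_0|<4c_0$ stays bounded by $2$ on $[s,s+1]$. So the functions in (3) are holomorphic and bounded by $4$ on this polydisc. On the smaller polydisc they are determined, within $\sigma^3$, by $O(\Lambda^2)$ Taylor coefficients, each given to $O(\Lambda)$ binary digits. This gives (3).
\end{proof}

\end{document}
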